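\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[prop]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\CP}{\mathbb{C}P^\infty}
\newcommand{\dd}{\mathfrak d}
\newcommand{\fa}{\mathfrak a}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator*{\colim}{colim}

\title{Homological localizations are not countably generated}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the localization of spaces at a non-trivial multiplicative homology theory is never the localization at a map of countable complexes, and that Quillen's plus construction is not the nullification at a countable complex. In both cases the least number of cells required is exactly the dominating number $\dd$. The same number of cells is required to generate the acyclic spectra for $H\Z$, $ku$, $BP$ or $MU$. In particular, the existence of a universal acyclic space with $\aleph_1$ cells is independent of ZFC.
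\end{abstract}

\maketitle

\section{Introduction}

Many localizations of spaces are obtained by inverting one small map. Postnikov sections come from $S^{n+1}\to *$, localizations at primes from self-maps of the circle \cite{CP}, and periodizations from finite complexes \cite{B94}. The localization $L_E$ at a homology theory $E$ is also of the form $L_f$, but here $f$ is produced by a cardinality argument. For the usual theories one takes the sum of all $E$-equivalences between countable complexes, a map with $2^{\aleph_0}$ cells (\cite{B75}, \cite[1.E]{DF}).

The situation is the same for the plus construction, which is the nullification at the wedge of all countable acyclic complexes. Berrick and Casacuberta \cite{BC} replaced this wedge by an explicit two-dimensional complex, which still has $2^{\aleph_0}$ cells. At the other end, finite complexes are known not to be enough: on fundamental groups they lead to Levine's algebraic closure \cite{Le}, whereas homological localization involves infinite systems of equations \cite{DOS}.

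This leaves open how large a generating map must be, and first of all whether it can be countable. To our knowledge this was not known for any non-trivial $E$. We determine the answer for every multiplicative theory. It is the dominating number $\dd$, the least size of a cofinal set of functions $\N\to\N$. This cardinal satisfies $\aleph_1\le\dd\le 2^{\aleph_0}$.

\medskip
\noindent\ref{thm main}.~{\bf Theorem.}\
\emph{Let $E$ be a non-zero ring spectrum. The least size of a map generating $L_E$ is $\dd$. The least size of a universal $E$-acyclic space is also $\dd$.}
\medskip

The theorem covers ordinary homology with coefficients in any non-zero ring, $K$-theory, the Morava $K$-theories and cobordism. For $E=H\Z$ its second part concerns the plus construction. It follows that the space of Berrick and Casacuberta has the smallest possible size if and only if $\dd=2^{\aleph_0}$. It also follows from the proof that Bousfield's model structure has no countable set of countable generating trivial cofibrations (Corollary~\ref{cor model}).

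The lower bound is a consequence of a stronger statement, which needs no multiplication. A small $E$-equivalence does not even kill all the spaces that are acyclic for every homology theory.

\medskip
\noindent\ref{thm lower}.~{\bf Theorem.}\
\emph{Assume that $\CP$ is not $E$-acyclic, and let $f$ be an $E$-equivalence of size less than $\dd$. Then there is a countable two-dimensional complex $Y$ with $\widetilde H_*(Y;\Z)=0$ such that $L_fY$ is not contractible.}
\medskip

To prove this we need a group $G$ such that $K(G,1)$ is $f$-local although $G$ has a non-trivial perfect subgroup. An argument going back to Stallings \cite{St} shows that $f$ can be inverted on group rings, up to errors which are sums of long products in the augmentation ideal (Section~\ref{sec stallings}). Counting the summands gives fewer than $\dd$ functions $\N\to\N$. In a complete normed algebra where each long product is small enough, these approximate inverses converge (Section~\ref{sec almost}). On the other hand, a sum of very many small products can be large. In Section~\ref{sec mclain} we use this to fit a perfect group, a variant of McLain's \cite{Mc}, inside such an algebra. The upper bound is proved in Section~\ref{sec upper}, by replacing each compact family of countable $E$-equivalences with a single one.

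The obstruction just described lives in the fundamental group. For spectra the answer depends on the theory: the rationally acyclic spectra, for instance, are generated by countably many Moore spectra. A different argument shows however that $\dd$ is again the answer for the standard connective complex oriented theories.

\medskip
\noindent\ref{thm stable}.~{\bf Theorem.}\
\emph{Let $E$ be a ring spectrum which receives a ring map from $MU$, and assume that $H_*(E;\Z/p)\ne0$ for some prime $p$. The least size of a spectrum generating the localizing subcategory of $E$-acyclic spectra is $\dd$.}

\section{Notation and set-up}\label{sec notation}

Spaces are simplicial sets or CW complexes, and $\map(-,-)$ denotes the derived space of unpointed maps. The {\bf size} of a space or of a CW spectrum is its number of cells, and the size of a map is the sum of the sizes of its source and target.

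Let $f\colon A\to B$ be a map. A space $X$ is {\bf $f$-local} if $\map(B,X)\to\map(A,X)$ is a weak equivalence. A map is an {\bf $f$-equivalence} if the localization $L_f$ turns it into a weak equivalence. The $f$-equivalences are closed under retracts and homotopy colimits, in particular under filtered colimits of simplicial sets. Localizing at a set of maps is the same as localizing at their disjoint union. The localization at $W\to *$ is denoted by $P_W$. Our reference for these facts is \cite{DF}.

Let $E$ be a spectrum. A space $C$ is {\bf $E$-acyclic} if $\widetilde E_*(C)=0$. These spaces are closed under retracts and pointed homotopy colimits, and a fibration with $E$-acyclic fibers is an $E$-equivalence. We say that $f$ {\bf generates} $L_E$ if the $f$-equivalences are exactly the $E$-equivalences. We call $W$ a {\bf universal $E$-acyclic space} if it is $E$-acyclic and $P_WC$ is contractible for every $E$-acyclic $C$. For $E=H\Z$ this means precisely that $P_W$ is the plus construction \cite{BC}. Ring spectra are understood up to homotopy, and $M(p)$ is the mod $p$ Moore spectrum.

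The {\bf dominating number} $\dd$ is the least cardinality of a set of functions $\N\to\N$ such that every function is bounded pointwise by one of them. It is uncountable, see \cite{Bl}. Both lower bounds use it in the following form.

\begin{lemma}\label{lem d}
Let $U$ be a set of fewer than $\dd$ functions from the set of finite sequences of natural numbers to $\N$. There is a sequence $(r_j)_{j\ge0}$ such that, for each $u\in U$, the inequality $r_j\ge u(r_0,\dots,r_{j-1})$ holds for infinitely many $j$.
\end{lemma}

\begin{proof}
Fix $u\in U$ and a finite sequence $s$ of length $j_0$. Consider the sequences $r$ which extend $s$ and satisfy $r_j<u(r_0,\dots,r_{j-1})$ for all $j\ge j_0$. By induction they have finitely many initial segments of each length, so they are bounded by one function. There are fewer than $\dd$ pairs $(u,s)$. Any sequence bounded by none of the resulting functions has the required property.
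\end{proof}

\section{Homology equivalences and nilpotent quotients}\label{sec stallings}

In this section we show that an $E$-equivalence induces isomorphisms on certain nilpotent quotients of group rings. Our only assumption is that $\CP$ is not $E$-acyclic. According to a result of Hopkins and Smith reported in \cite{CS}, this is true for every non-zero $E$. We only use the following case.

\begin{lemma}\label{lem ring}
If $E$ is a non-zero ring spectrum, then $\CP$ is not $E$-acyclic.
\end{lemma}

\begin{proof}
The kernel of $\pi_*E\to MU_*E$ consists of nilpotent elements \cite{DHS}, so $MU\wedge E\neq0$. Since $\Sigma^2MU$ is a retract of $MU\wedge\CP$, we get $MU\wedge E\wedge\CP\ne0$.
\end{proof}

From now on $(k,\varpi)$ is either $(\Q,0)$ or $(\Z_p,p)$, where $\Z_p$ is the ring of $p$-adic integers. We give $\Q$ the trivial absolute value and $\Z_p$ the $p$-adic one. Thus $|\lambda|\le1$ for all $\lambda\in k$, and $|\varpi|\le1/2$. A $k$-module is {\bf admissible} if it is torsion free and $\varpi$-adically complete and separated. Over $\Q$ this is no condition.

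\begin{Def}
A map of connected spaces is a {\bf Stallings map} over $k$ if its homotopy cofiber $C$ satisfies $H^1(C;M)=H^2(C;M)=0$ for every admissible $k$-module $M$.
\end{Def}

For $k=\Z_p$ the following condition on integral homology is sufficient:
\begin{equation}\label{eq div}\tag{$\ast$}
H_1(C)\text{ is uniquely $p$-divisible and }H_2(C)/\text{torsion is $p$-divisible.}
\end{equation}
Indeed, $\Hom(H_1(C),M)$ and $\Ext(H_1(C),M)$ then vanish because $M$ is $p$-complete, and $\Hom(H_2(C),M)$ vanishes because $M$ is torsion free and separated.

\begin{prop}\label{prop stallings map}
Assume that $\CP$ is not $E$-acyclic. There is a choice of $k$ such that every $E$-equivalence is a bijection on components and a Stallings map over $k$ on each component.
\end{prop}

\begin{proof}
We first find $k$ such that $H^1(C;M)=H^2(C;M)=0$ whenever $C$ is $E$-acyclic and $M$ is admissible. If $\pi_*E\otimes\Q\ne0$, then $C$ is rationally acyclic and we take $k=\Q$.

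Otherwise $E\wedge\CP$ is non-zero and rationally trivial. Hence there is a prime $p$ such that $\CP$ is not acyclic for $E'=E\wedge M(p)$. We take $k=\Z_p$ and check \eqref{eq div}. Note that mod $p$ homology equivalences are $E'$-equivalences. In particular $K(\Z/p^\infty,1)$ is not $E'$-acyclic. Neither is $K(\Z/p,1)$, since otherwise all the $K(\Z/p^r,1)$ would be $E'$-acyclic, by induction with fibrations, and so would their colimit.

The reduced free simplicial abelian group $\widetilde\Z C$ is built from $C$ by pointed homotopy colimits (\cite[4.A]{DF}; see also \cite{B82} and \cite{CDFS}). It is therefore $E'$-acyclic, and so is the base of the fibration $\widetilde\Z C\xrightarrow{p}\widetilde\Z C\to\widetilde\Z C\otimes\Z/p$. Taking retracts, we see that $K(H_j(C),j)$ and $K(H_j(C;\Z/p),j)$ are $E'$-acyclic for $j\ge1$.

It follows that $H_1(C;\Z/p)=0$. The $p$-primary torsion of $H_1(C)$ is then divisible. It must vanish, as otherwise $\Z/p^\infty$ would be a summand of $H_1(C)$. This is the first half of \eqref{eq div}.

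Let $T$ be the torsion subgroup of $H_2(C)$, let $F=H_2(C)/T$, and suppose $F/pF\ne0$. Then $H_2(C;\Z/p)\ne0$, so $K(\Z/p,2)$ is $E'$-acyclic. So is $K(\Z/q,2)$ for each prime $q\neq p$, and by fibrations and filtered colimits so is $K(T,2)$. Consequently $K(F,2)$ is $E'$-acyclic. Lifting a basis of $F/pF$ gives an injection $L\to F$ from a non-zero free abelian group, with uniquely $p$-divisible cokernel. The map $K(L,2)\to K(F,2)$ is a mod $p$ homology equivalence and $\CP$ is a retract of its source. This contradiction proves \eqref{eq div}.

Now let $A\subset B$ be an $E$-equivalence, $B_0$ a component of $B$, and $A_0=A\cap B_0$. Then $E_*(B_0,A_0)=0$, so $A_0$ is not empty and $B_0/A_0$ is $E$-acyclic. Since $H^1(B_0,A_0;k)=0$, the space $A_0$ is connected. Thus $A_0\to B_0$ is a Stallings map.
\end{proof}

By an {\bf algebra} we mean an associative $k$-algebra without unit. For an algebra $J$ we write $1+J$ for the monoid of formal sums $1+x$ under multiplication. Let $I=I(\pi)$ be the augmentation ideal of the group ring $k[\pi]$. Homomorphisms $\pi\to1+J$ correspond bijectively to algebra maps $I(\pi)\to J$. We define two-sided ideals
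\[
I^{(n)}=\{x\in I\mid \lambda x\in I^n\text{ for some }0\ne\lambda\in k\},
\qquad
\fa_n(\pi)=I^{(n)}+\varpi^nI .
\]
The next statement is a form of Stallings' theorem \cite{St}.

\begin{prop}\label{prop stallings}
Let $A\to B$ be a Stallings map, and $\pi\to\pi'$ the induced map of fundamental groups. Then $I(\pi)/\fa_n(\pi)\to I(\pi')/\fa_n(\pi')$ is an isomorphism for every $n\ge1$.
\end{prop}

\begin{proof}
We may assume $A\subset B$. Let $J$ be an algebra with $J^n=0$ which is admissible as a module. We claim that $\Hom(\pi',1+J)\to\Hom(\pi,1+J)$ is bijective, and argue by induction on $n$. For $n=1$ we have $J=0$.

Let $M=\{x\in J\mid xJ=Jx=0\}$. This is a closed submodule with torsion free quotient, so $M$ and $J/M$ are admissible. Moreover $(J/M)^{n-1}=0$, and $1+J$ is a central extension of $1+J/M$ by the additive group of $M$. Given a map $A\to K(1+J,1)$, its projection to $K(1+J/M,1)$ extends over $B$ by induction. The obstruction to lifting this extension relative to $A$ lies in $H^2(B,A;M)=0$. This proves surjectivity. Two homomorphisms $\pi'\to1+J$ which agree on $\pi$ agree modulo $M$, by induction. They differ by an element of the kernel of $H^1(B;M)\to H^1(A;M)$, which is zero. The claim follows.

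On the category of such algebras $J$, the functor $\Hom(\pi,1+J)$ is represented by the $\varpi$-adic completion $Q_n(\pi)$ of the torsion free algebra $I/I^{(n)}$. By the Yoneda lemma $Q_n(\pi)\to Q_n(\pi')$ is an isomorphism. Reducing modulo $\varpi^n$ gives the result.
\end{proof}

\section{Almost nilpotent algebras}\label{sec almost}

We now relax the requirement that long products vanish and ask only that they be small.

\begin{Def}
Let $\eps=(\eps_n)_{n\ge2}$ be a sequence of positive real numbers. An {\bf $\eps$-nilpotent algebra} is an algebra $J$ with a function $\|\cdot\|\colon J\to[0,1]$ such that, for $x,y\in J$ and $\lambda\in k$:
\begin{itemize}
\item[(a)] $\|x+y\|\le\|x\|+\|y\|$, \ $\|\lambda x\|\le\min(|\lambda|,\|x\|)$, \ and $\|xy\|\le\min(\|x\|,\|y\|)$;
\item[(b)] if $\lambda\ne0$ and $r$ is a sum of $\ell$ products of $n\ge2$ elements of $J$, then
\[\|x\|\le \ell\,\eps_n+|\lambda|^{-1}\|\lambda x-r\|.\]
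\end{itemize}
It is {\bf complete} if $\|x-y\|$ is a complete metric on $J$.
\end{Def}

By (a) the algebra operations are continuous. Over $\Q$, condition (b) just says that products of $n$ elements have norm at most $\eps_n$. Over $\Z_p$ it also lets us divide such an estimate by a scalar.

Let $I=I(\pi)$ and $n\geq 2$. The {\bf length} $\ell_n(x)$ of $x\in\fa_n(\pi)$ is the least $\ell$ for which we can write $x=y+\varpi^nz$ with $y,z\in I$, and with $\lambda y$ a sum of $\ell$ products of $n$ elements of $I$ for some $\lambda\ne0$. If $J$ is $\eps$-nilpotent and $\phi\colon I\to J$ is an algebra map, then (a) and (b) give
\begin{equation}\label{eq length}\tag{$\ast\ast$}
\|\phi(x)\|\le\ell_n(x)\,\eps_n+2^{-n}.
\end{equation}

Here is the main statement of this section. Note that $\eps$ depends on the maps, but not on the algebra.

\begin{prop}\label{prop extension}
Consider a set of Stallings maps over $k$ whose fundamental groups have fewer than $\dd$ elements in total. There is a sequence $\eps$ with the following property. If $J$ is a complete $\eps$-nilpotent algebra and $\pi\to\pi'$ is induced by one of the maps, then $\Hom(\pi',1+J)\to\Hom(\pi,1+J)$ is a bijection.
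\end{prop}

\begin{proof}
\emph{The choice of $\eps$.} Take one of the maps and let $\alpha\colon I\to I'$ be the induced map of augmentation ideals. These are free $k$-modules, with bases $\mathcal B$ and $\mathcal B'$ formed by the elements $g-1$ for $g\ne1$. By Proposition~\ref{prop stallings} there are $k$-linear maps $s_n\colon I'\to I$ with $x-\alpha s_n(x)\in\fa_n(\pi')$ for all $x$, and we have $\alpha^{-1}(\fa_n(\pi'))=\fa_n(\pi)$. The following functions of $n\ge2$ are therefore defined:
\begin{align*}
&\ell_n\big(x-\alpha s_n(x)\big) &&\text{for }x\in\mathcal B',\\
&\ell_n\big(s_n(xy)-s_n(x)s_n(y)\big) &&\text{for }x,y\in\mathcal B',\\
&\ell_n\big(s_n\alpha(x)-x\big) &&\text{for }x\in\mathcal B.
\end{align*}
Collect these functions for all the given maps, and let $U$ be the set of their finite sums. It has fewer than $\dd$ elements. Lemma~\ref{lem d}, for functions depending only on the length of a sequence, provides $(r_n)$ such that each $u\in U$ satisfies $u(n)\le r_n$ infinitely often. Set $\eps_n=2^{-n}/(r_n+1)$.

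Since $U$ is closed under sums, the non-empty sets $\{n\ge N\mid u(n)\le r_n\}$, for $u\in U$ and $N\ge2$, generate a proper filter. All limits in $n$ below are taken along this filter. By construction $u(n)\eps_n+2^{-n}\to0$ for every $u\in U$.

\medskip
\noindent\emph{Injectivity.} Let $\psi\colon I'\to J$ be an algebra map and $x\in\mathcal B'$. Applying \eqref{eq length} to $x-\alpha s_n(x)$ gives $\psi(x)=\lim\psi\alpha(s_n(x))$. Hence $\psi$ is determined by $\psi\alpha$.

\medskip
\noindent\emph{Surjectivity.} Let $\phi\colon I\to J$ be an algebra map, and put $\psi_n=\phi s_n$. By \eqref{eq length}, first for basis elements and then by linearity for all elements,
\begin{align}
\|\psi_n(xy)-\psi_n(x)\psi_n(y)\|&\to0 &&\text{for }x,y\in I',\label{eq mult}\\
\|\psi_n\alpha(x)-\phi(x)\|&\to0 &&\text{for }x\in I.\label{eq ext}
\end{align}
We show that $\psi_n(x)$ converges for $x\in\mathcal B'$. Fix $m\ge2$, let $\ell=\ell_m(x-\alpha s_m(x))$, and write
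\[
x=\alpha s_m(x)+y+\varpi^mz,\qquad \lambda y=\sum_{i=1}^{\ell}x_{i1}\cdots x_{im},
\]
with $y,z,x_{it}\in I'$ and $\lambda\ne0$. Repeated use of \eqref{eq mult} and (a) gives
\[
\Big\|\lambda\psi_n(y)-\sum_{i=1}^{\ell}\psi_n(x_{i1})\cdots\psi_n(x_{im})\Big\|\to0 .
\]
Thus $\limsup_n\|\psi_n(y)\|\le\ell\,\eps_m$ by (b). Together with \eqref{eq ext} this yields
\[
\limsup_n\|\psi_n(x)-\phi s_m(x)\|\le\ell_m\big(x-\alpha s_m(x)\big)\,\eps_m+2^{-m}.
\]
The right hand side is arbitrarily small for suitable $m$. So $\psi_n(x)$ is Cauchy along the filter, and it converges since $J$ is complete. By linearity $\psi=\lim\psi_n$ exists on all of $I'$ and is $k$-linear. It is multiplicative by \eqref{eq mult}, and $\psi\alpha=\phi$ by \eqref{eq ext}.
\end{proof}

\section{Perfect groups of triangular matrices}\label{sec mclain}

However fast $\eps$ decreases, there is room for a perfect group. Our example combines two known ideas: unitriangular matrices indexed by a dense linear order form a perfect group \cite{Mc}, and sequences of matrices can be compared through their normalized rank, as for linear sofic groups \cite{AP}.

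\begin{prop}\label{prop mclain}
For every $\eps$ there is a complete $\eps$-nilpotent algebra $J$ such that $1+J$ is a group with a non-trivial perfect subgroup.
\end{prop}

\begin{proof}
\emph{The finite stages.} Choose positive integers $h_0=1,h_1,h_2,\dots$, each dividing the next, such that
\[
(2^l+2)\,2^{l-1}/h_l\le 2^{-l}\min\{\eps_n\mid 2\le n\le 2^l\}\qquad\text{for }l\ge1 .
\]
The level $\lev(q)$ of a dyadic rational $q\in[0,1]$ is the least $l\geq 0$ with $2^lq\in\Z$. There are $2^{l-1}$ points of level $l\ge1$, and $2^l+1$ points of level at most $l$. For $i\ge0$ set
\[
V_i=\bigoplus_{\lev(q)\le i}V_{i,q},\qquad V_{i,q}=k^{\,h_i/h_{\lev(q)}}.
\]
Let $J_i$ be the nilpotent algebra of endomorphisms of $V_i$ which send each $V_{i,q}$ into $\bigoplus_{q'<q}V_{i,q'}$. For an endomorphism $a$ of $V_i$ define
\[
\|a\|=\inf\{\rk(b)/h_i+|c|\ \mid\ a=b+c\}.
\]
Here $b$ and $c$ are arbitrary matrices over $k$, the rank is taken over the fraction field, and $|c|$ is the largest absolute value of an entry of $c$. This function takes values in $[0,1]$ and satisfies (a), since the absolute value is ultrametric and bounded by $1$.

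We claim that a product of $n\ge2$ elements of $J_i$ has rank at most $\eps_nh_i$. Let $j\geq 0$ be such that $2^j<n\le2^{j+1}$. It is enough to bound the rank of a product $a_1\cdots a_m$ with $m=2^j+1$. Let $P$ be the projection of $V_i$ onto the summands of level greater than $j$, and let $Q=1-P$. The image of $Q$ has at most $m$ summands, so $Qa_1Qa_2\cdots Qa_mQ=0$. Replacing the $m+1$ factors $Q$ by $1$, one at a time, we write $a_1\cdots a_m$ as a sum of $m+1$ terms, each having $P$ as a factor. Therefore
\[
\rk(a_1\cdots a_m)/h_i\le(2^j+2)\sum_{l>j}2^{l-1}/h_l\le\sum_{l>j}2^{-l}\eps_n\le\eps_n .
\]

To deduce (b), let $r$ be a sum of $\ell$ such products and write $\lambda x-r=b+c$. If $|c|\le|\lambda|$, then $c/\lambda$ has entries in $k$, and $x-c/\lambda$ has the same rank as $r+b$. Hence
\[
\|x\|\le\ell\,\eps_n+|\lambda|^{-1}\big(\rk(b)/h_i+|c|\big).
\]
If $|c|>|\lambda|$, this holds as well, because the right hand side exceeds $1$. So $J_i$ is $\eps$-nilpotent.

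\medskip
\noindent\emph{The limit.} On $\prod_iJ_i$ put $\|(a_i)\|=\limsup_{i\to\infty}\|a_i\|$, and let $J$ be the quotient by the ideal of elements of norm zero. Conditions (a) and (b) pass to $J$. The monoid $1+J$ is a quotient of the group $\prod_i(1+J_i)$, hence is a group.

For completeness it suffices to consider a sequence $x^{(m)}$ in $J$ with $\|x^{(m+1)}-x^{(m)}\|<2^{-m}$. Changing finitely many coordinates at each step, we choose representatives with $\|x_i^{(m+1)}-x_i^{(m)}\|<2^{-m}$ for all $i$. Then $\|x_i^{(i)}-x_i^{(m)}\|\le2^{1-m}$ for $i\ge m$, so the class of $(x_i^{(i)})_i$ is the limit.

\medskip
\noindent\emph{The perfect subgroup.} For dyadic $q<q'$, let $J(q,q')\subset J$ consist of the classes of sequences $(a_i)$ such that, for large $i$, all blocks of $a_i$ vanish except possibly $V_{i,q'}\to V_{i,q}$. Let $\Gamma$ be the subgroup of $1+J$ generated by all the sets $1+J(q,q')$.

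Take $a\in J(q,q')$ and a dyadic $q''$ with $q<q''<q'$, and let $H=h_{\lev(q'')}$. For large $i$ we have $\rk V_{i,q}\le h_i=H\rk V_{i,q''}$. The identity of $V_{i,q}$ is therefore a sum of $H$ maps which factor through $V_{i,q''}$. As $H$ does not depend on $i$, we obtain $a=\sum_{t=1}^Hb_tc_t$ with $b_t\in J(q,q'')$ and $c_t\in J(q'',q')$. We have $b_t^2=c_t^2=c_tb_t=0$, and any product of two elements of $J(q,q')$ is zero. Hence
\[
1+a=\prod_{t=1}^H(1+b_tc_t)=\prod_{t=1}^H(1+b_t)(1+c_t)(1+b_t)^{-1}(1+c_t)^{-1},
\]
and $\Gamma$ is perfect.

Finally, let $a_i$ be the identity matrix of size $h_i$, placed in the block $V_{i,1}\to V_{i,0}$. If $a_i=b+c$ with $|c|<1$, then $b\equiv a_i$ modulo $\varpi$, so $\rk(b)\ge h_i$. Thus $\|a_i\|=1$ for all $i$, and $\Gamma$ is non-trivial.
\end{proof}

Propositions~\ref{prop extension} and~\ref{prop mclain} combine as follows.

\begin{cor}\label{cor group}
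Consider a set of Stallings maps over $k$ whose fundamental groups have fewer than $\dd$ elements in total. There is a group $G$ with a non-trivial perfect subgroup such that each of the maps induces a bijection on $\Hom(\pi_1(-),G)$. \qed
\end{cor}

\begin{thm}\label{thm lower}
Assume that $\CP$ is not $E$-acyclic, and let $f$ be an $E$-equivalence of size less than $\dd$. Then there is a countable two-dimensional complex $Y$ with $\widetilde H_*(Y;\Z)=0$ such that $L_fY$ is not contractible.
\end{thm}

\begin{proof}
By Proposition~\ref{prop stallings map}, $f$ is a disjoint union of Stallings maps. Since $\dd$ is uncountable, their fundamental groups have fewer than $\dd$ elements in total. Let $G$ be given by Corollary~\ref{cor group}, with non-trivial perfect subgroup $\Gamma$. For connected $A$, the space $\map(A,K(G,1))$ is the homotopy orbit space of the conjugation action of $G$ on $\Hom(\pi_1A,G)$. Hence $K(G,1)$ is $f$-local.

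We build $Y$ as in \cite{BC}. Choose finite subsets $S_0,S_1,\dots$ of $\Gamma$ such that $S_0$ contains a non-trivial element and each element of $S_j$ is a product of commutators of elements of $S_{j+1}$. These expressions define maps $\bigvee_{S_j}S^1\to\bigvee_{S_{j+1}}S^1$ which vanish on reduced homology, and which commute up to homotopy with the evident maps to $K(G,1)$. Their telescope $Y$ is acyclic and has a map to $K(G,1)$ which is non-trivial on $\pi_1$. This map factors through $L_fY$.
\end{proof}

\section{Generators of size $\dd$}\label{sec upper}

In this section $E$ is a ring spectrum. A {\bf pair} $(B,A)$ is a pointed simplicial set $B$ with a pointed subcomplex $A$, and we identify it with the inclusion $A\to B$. It is finite if $B$ is. The product of two pairs is $(B_1\times B_2,A_1\times A_2)$. A map of pairs $(B,A)\to(B',A')$ is {\bf null} if
\[
E_*(B\times W,A\times W)\to E_*(B'\times W,A'\times W)
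\]
is zero for every space $W$.

\begin{lemma}\label{lem product}
A finite product of null maps is null.
\end{lemma}

\begin{proof}
Let $u\colon(B_1,A_1)\to(B_1',A_1')$ and $v\colon(B_2,A_2)\to(B_2',A_2')$ be null. We omit a factor $W$ from all the products below. Take a class in $E_*(B_1\times B_2,A_1\times A_2)$, and let $\xi$ be its image in $E_*(B_1'\times B_2,A_1'\times A_2)$. Since $u$ is null, $\xi$ maps to zero in $E_*(B_1'\times B_2,A_1'\times B_2)$. By the exact sequence of a triple it comes from $E_*(A_1'\times B_2,A_1'\times A_2)$. This group is killed by $v$, and therefore so is $\xi$.
\end{proof}

A {\bf chain} is an infinite composable sequence $c=(\sigma_1,\sigma_2,\dots)$ of null maps between finite pairs. Its colimit is denoted by $X_c$.

\begin{lemma}\label{lem chains}
A pair $(B,A)$ with $E_*(B,A)=0$ is a filtered union of subpairs of the form $X_c$.
\end{lemma}

\begin{proof}
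For a finite pointed subcomplex $B_j\subset B$ write $C_j=B_j/(B_j\cap A)$. Let $B_0$ be given. Since $E\wedge B/A=0$ and $C_0$ is finite, there is a finite $B_1\supset B_0$ for which the map $\Sigma^\infty C_0\to E\wedge C_1$ induced by the unit is null-homotopic. The map $E\wedge C_0\to E\wedge C_1$ is obtained from this one by smashing with $E$ and multiplying. It is therefore null-homotopic, and it remains so after smashing with any $W_+$. Thus $(B_0,B_0\cap A)\to(B_1,B_1\cap A)$ is null.

The same holds for any larger choice of $B_1$. By iteration, every countable subcomplex of $B$ lies in a countable subcomplex $B'$ such that $(B',B'\cap A)$ is the colimit of a chain. These subpairs form a directed family with union $(B,A)$.
\end{proof}

Call a set $K$ of chains {\bf finitely branching} if, for each $j\geq 1$, the set $K_j$ of their initial segments of length $j$ is finite. The pair constructed next can be thought of as the global sections of a sheaf on the profinite set $\lim K_j$, having the $X_c$ as stalks.

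\begin{prop}\label{prop sections}
Let $K$ be a non-empty finitely branching set of chains. There is a countable pair $X_K$ with $E_*(X_K)=0$ such that, for every $c\in K$, the pair $X_c$ is a sequential colimit of retracts of $X_K$.
\end{prop}

\begin{proof}
For $t\in K_j$ let $X_t$ be the target of the last map of $t$. Define
\[
X_K=\colim_j\ \prod_{t\in K_j}X_t .
\]
The component of the transition map at $t'=(t,\sigma)\in K_{j+1}$ is the projection to $X_t$ followed by $\sigma$. Each product is a finite pair, so $X_K$ is countable. Each transition map factors through a finite product of null maps, so $E_*(X_K)=0$ by Lemma~\ref{lem product}.

For $t\in K_j$ let $K(t)$ be the set of chains in $K$ that start with $t$. Filtered colimits commute with finite products, so $X_K\cong\prod_{t\in K_j}X_{K(t)}$. As our pairs are pointed, each $X_{K(t)}$ is a retract of $X_K$. Let $c\in K$, with initial segments $c_j$. The projections form a sequence $X_{K(c_1)}\to X_{K(c_2)}\to\cdots$, whose colimit is
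\[
\colim_{j\le j'}\ \prod_{t\in K(c_j)_{j'}}X_t .
\]
The terms with $j=j'$ are cofinal and equal to $X_{c_j}$. The colimit is thus $X_c$.
\end{proof}

\begin{thm}\label{thm main}
Let $E$ be a non-zero ring spectrum. The least size of a map generating $L_E$ is $\dd$. The least size of a universal $E$-acyclic space is also $\dd$.
\end{thm}

\begin{proof}
An integrally acyclic space is $E$-acyclic. Both lower bounds therefore follow from Lemma~\ref{lem ring} and Theorem~\ref{thm lower}, applied to the generating map or to $W\to *$.

For the upper bounds, fix one finite pair in each isomorphism class. There are countably many null maps between these, and we list them as $\nu_0,\nu_1,\dots$. For $g\colon\N\to\N$, let $K^g$ be the set of chains $(\nu_{n_1},\nu_{n_2},\dots)$ with $n_j\le g(j)$ for all $j$. It is finitely branching. Let $g$ run through a cofinal set of $\dd$ functions. Then every chain is isomorphic to a member of some $K^g$.

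Let $f$ be the disjoint union of the inclusions $X_{K^g}$, for those $g$ with $K^g$ non-empty. It is an $E$-equivalence of size at most $\dd$, so every $f$-equivalence is an $E$-equivalence. By Proposition~\ref{prop sections} every $X_c$ is an $f$-equivalence. An $E$-equivalence of non-empty spaces can be replaced by a pair, and is then an $f$-equivalence by Lemma~\ref{lem chains}. Hence $f$ generates $L_E$.

Now repeat the construction using only pairs of the form $(B,*)$. These are closed under products, subpairs and filtered colimits. We obtain at most $\dd$ countable $E$-acyclic spaces, from which every $E$-acyclic space is built by retracts and filtered colimits. Their wedge is a universal $E$-acyclic space.
\end{proof}

\section{Acyclic spectra}\label{sec stable}

Bousfield \cite{B79} showed that the $E$-acyclic spectra are generated, as a localizing subcategory, by a single spectrum. To bound its size from below we construct a spectrum that resembles, in alternating ranges of dimensions, a finite spectrum and a finite Postnikov section.

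Call a finite spectrum {\bf $p$-torsion} if its integral homology groups are finite $p$-groups. We write $IX$ for the Brown--Comenetz dual of $X$, so that $[A,IX]=\Hom(\pi_0(A\wedge X),\Q/\Z)$. We use the following known fact: $[MU,F]_*=0$ for every finite $p$-torsion spectrum $F$. It is equivalent to the vanishing of the $BP$-homology of the Brown--Comenetz dual of the sphere (\cite[Section~3]{Ra}, \cite[Section~7]{HP}).

\begin{prop}\label{prop stable}
Let $A$ be a spectrum of size less than $\dd$ with $H_*(A;\Z/p)=0$. There is a non-zero $MU$-acyclic spectrum $Y$ with $[A,Y]_*=0$.
\end{prop}

\begin{proof}
To each sequence $r=(r_j)_{j\ge0}$ of natural numbers we attach finite $p$-torsion spectra $Z_0=M(p)\to Z_1\to\cdots$ and integers $0\le n_0<n_1<\cdots$. The spectrum $Z_j$ and all the auxiliary choices made for it will depend only on $(r_0,\dots,r_{j-1})$.

Assume $Z_j$ is defined. Let $MU^{(m)}$ denote the skeleta of a model of $MU$ of finite type. For fixed $t$, the groups $[\Sigma^tMU^{(m)},Z_j]$ are finite and their inverse limit is zero. There is therefore an $m_j\ge j$ such that
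\begin{equation}\label{eq pro}
[\Sigma^tMU^{(m_j)},Z_j]\to[\Sigma^tMU^{(j)},Z_j]\quad\text{is zero for }|t|\le j .
\end{equation}
Choose $n_j\ge m_j+j$, larger than the preceding $n$'s, and let $P_j$ be the $n_j$-th Postnikov section of $Z_j$. The cofiber of $Z_j\to P_j$ is $(n_j+1)$-connected, and its homology groups are finite $p$-groups. A homology decomposition of this cofiber exhibits $P_j$ as the homotopy colimit of finite $p$-torsion spectra
\[
Z_j=P_j[0]\to P_j[1]\to P_j[2]\to\cdots
\]
with each $P_j[s]/Z_j$ being $(n_j+1)$-connected. Set $Z_{j+1}=P_j[r_j]$.

Let $Z$ be the homotopy colimit of the $Z_j$. The cofiber $Z/Z_j$ is $(n_j+1)$-connected. Hence $Z$ has finite homotopy groups, $\pi_0Z=\Z/p$, and \eqref{eq pro} remains true with $Z$ in place of $Z_j$. For each $t$ the tower $\{[\Sigma^tMU^{(m)},Z]\}_m$ is thus pro-trivial. By the Milnor sequence $[MU,Z]_*=0$, whatever $r$ is.

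We now choose $r$ so that $A\wedge Z=0$. The spectrum $P_j$ has finitely many non-zero homotopy groups, all finite $p$-groups, so $A\wedge P_j=0$. Let $A_0\subset A$ be a finite subspectrum. Since $A_0\wedge Z_j$ is finite, there is a number $u_{A_0}(r_0,\dots,r_{j-1})$ such that $A_0\wedge Z_j\to A\wedge P_j[s]$ is null-homotopic for all $s\ge u_{A_0}(r_0,\dots,r_{j-1})$. There are fewer than $\dd$ finite subspectra, so we can take $r$ as in Lemma~\ref{lem d}. Then, for each $A_0$, the map $A_0\wedge Z_j\to A\wedge Z$ is null-homotopic for infinitely many $j$, and hence for all $j$. This shows $\pi_*(A\wedge Z)=0$.

Put $Y=IZ$. It is non-zero, and $[A,Y]_*=0$ because $A\wedge Z=0$. As $Z$ has finite homotopy groups, $Z\simeq IY$. Thus the Pontryagin dual of $MU_*Y$ is $[MU,Z]_*=0$.
\end{proof}

\begin{thm}\label{thm stable}
Let $E$ be a ring spectrum which receives a ring map from $MU$, and assume that $H_*(E;\Z/p)\ne0$ for some prime $p$. The least size of a spectrum generating the localizing subcategory of $E$-acyclic spectra is $\dd$.
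\end{thm}

\begin{proof}
Let $A$ be $E$-acyclic of size less than $\dd$. By the K\"unneth theorem $H_*(A;\Z/p)=0$, so Proposition~\ref{prop stable} applies. The resulting $Y$ is $E$-acyclic, since $E$ is a retract of $MU\wedge E$. Every $X$ in the localizing subcategory generated by $A$ satisfies $[X,Y]_*=0$. As $Y\ne0$, it does not lie in this subcategory.

For the upper bound we follow Section~\ref{sec upper}. A chain is now a sequence of maps $\sigma$ between finite spectra with $E\wedge\sigma$ null-homotopic, and $X_c$ is its telescope. There are countably many homotopy classes of such maps, and $X_c$ depends only on these classes. The proof of Lemma~\ref{lem chains} writes each $E$-acyclic CW spectrum as a filtered union of subspectra equivalent to some $X_c$. Lemma~\ref{lem product} is clear, since finite products are wedges. The proof of Proposition~\ref{prop sections}, with homotopy colimits, gives $E$-acyclic spectra $X_K$ of countable size such that $X_c$ is a telescope of retracts of $X_K$ for $c\in K$. Localizing subcategories are closed under retracts and homotopy colimits. The wedge of the $X_{K^g}$, over a cofinal set of $\dd$ functions $g$, is therefore a generator.
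\end{proof}

\section{Applications}

We start with the plus construction. Assuming ZFC is consistent, it has models in which $\aleph_1=\dd<2^{\aleph_0}$ and models in which $\aleph_1<\dd=2^{\aleph_0}$, obtained by adding random reals and Cohen reals respectively \cite{Bl}. Theorem~\ref{thm main} for $E=H\Z$ thus gives:

\begin{cor}
There is no countable complex $W$ such that $P_W$ is the plus construction. The existence of such a $W$ with $\aleph_1$ cells is independent of ZFC, and so is the existence of one with fewer than $2^{\aleph_0}$ cells. \qed
\end{cor}

Next we consider Bousfield's model structure on simplicial sets \cite{B75}. Its cofibrations are the monomorphisms, its weak equivalences are the $E$-equivalences, and its fibrant objects are the $E$-local Kan complexes. In contrast with ordinary Kan complexes, these have no countable list of ``horns''.

\begin{cor}\label{cor model}
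Assume that $\CP$ is not $E$-acyclic. Let $S$ be a set of trivial cofibrations for this model structure, of total size less than $\dd$. Then some Kan complex has the extension property for all maps in $S$ but is not $E$-local. In particular $S$ is not a set of generating trivial cofibrations.
\end{cor}

\begin{proof}
Apply the proof of Theorem~\ref{thm lower} to the disjoint union of $S$, and let $X$ be the nerve of the group $G$. For $A\to B$ in $S$, the map $\map(B,X)\to\map(A,X)$ is a Kan fibration and a weak equivalence, so it is surjective on vertices. However $X$ receives an essential map from the acyclic space $Y$.
\end{proof}

We end with a statement about groups. Let $R$ be $\Z/p$ or a subring of $\Q$. An {\bf $HR$-homomorphism} is one inducing an isomorphism on $H_1(-;R)$ and an epimorphism on $H_2(-;R)$. A group $G$ is {\bf $HR$-local} if $\Hom(-,G)$ turns all of them into bijections \cite{B75}.

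\begin{cor}
Let $S$ be a set of $HR$-homomorphisms between groups having fewer than $\dd$ elements in total. There is a group $G$ which is not $HR$-local, although $\Hom(-,G)$ turns every member of $S$ into a bijection. In particular, for every countable perfect group $\pi$ there is a non-trivial perfect group $\Gamma$ such that every homomorphism $\pi\to\Gamma$ is trivial.
\end{cor}

\begin{proof}
For $\alpha\in S$, the cofiber $C$ of $K(\alpha,1)$ has $H_1(C;R)=H_2(C;R)=0$. If $R\subset\Q$, then $K(\alpha,1)$ is a Stallings map over $\Q$. If $R=\Z/p$, then \eqref{eq div} holds and it is a Stallings map over $\Z_p$. Corollary~\ref{cor group} provides $G$, with a non-trivial perfect subgroup $\Gamma$. Since $\Gamma\to1$ is an $HR$-homomorphism, $G$ is not $HR$-local. For the last statement take $S=\{\pi\to1\}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} G.~Arzhantseva and L.~P\u{a}unescu, \emph{Linear sofic groups and algebras}, Trans. Amer. Math. Soc. \textbf{369} (2017), 2285--2310.

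\bibitem{BC} A.~J. Berrick and C.~Casacuberta, \emph{A universal space for plus-constructions}, Topology \textbf{38} (1999), 467--477.

\bibitem{Bl} A.~Blass, \emph{Combinatorial cardinal characteristics of the continuum}, Handbook of Set Theory, Springer, 2010, 395--489.

\bibitem{B75} A.~K. Bousfield, \emph{The localization of spaces with respect to homology}, Topology \textbf{14} (1975), 133--150.

\bibitem{B79} A.~K. Bousfield, \emph{The localization of spectra with respect to homology}, Topology \textbf{18} (1979), 257--281.

\bibitem{B82} A.~K. Bousfield, \emph{On homology equivalences and homological localizations of spaces}, Amer. J. Math. \textbf{104} (1982), 1025--1042.

\bibitem{B94} A.~K. Bousfield, \emph{Localization and periodicity in unstable homotopy theory}, J. Amer. Math. Soc. \textbf{7} (1994), 831--873.

\bibitem{CP} C.~Casacuberta and G.~Peschke, \emph{Localizing with respect to self-maps of the circle}, Trans. Amer. Math. Soc. \textbf{339} (1993), 117--140.

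\bibitem{CS} C.~Casacuberta and J.~Scherer, \emph{Homological localizations preserve 1-connectivity}, Contemp. Math. \textbf{265} (2000), 1--6.

\bibitem{CDFS} W.~Chach\'olski, E.~Dror Farjoun, R.~Flores and J.~Scherer, \emph{Homotopy colimits of nilpotent spaces}, arXiv preprint, 2014.

\bibitem{DHS} E.~S. Devinatz, M.~J. Hopkins and J.~H. Smith, \emph{Nilpotence and stable homotopy theory I}, Ann. of Math. \textbf{128} (1988), 207--241.

\bibitem{DF} E.~Dror Farjoun, \emph{Cellular spaces, null spaces and homotopy localization}, Lecture Notes in Math. \textbf{1622}, Springer, 1996.

\bibitem{DOS} E.~Dror Farjoun, K.~Orr and S.~Shelah, \emph{Bousfield localization as an algebraic closure of groups}, Israel J. Math. \textbf{66} (1989), 143--153.

\bibitem{HP} M.~Hovey and J.~H. Palmieri, \emph{The structure of the Bousfield lattice}, Contemp. Math. \textbf{239} (1999), 175--196.

\bibitem{Le} J.~P. Levine, \emph{Link concordance and algebraic closure II}, Invent. Math. \textbf{96} (1989), 571--592.

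\bibitem{Mc} D.~H. McLain, \emph{A characteristically-simple group}, Proc. Cambridge Philos. Soc. \textbf{50} (1954), 641--642.

\bibitem{Ra} D.~C. Ravenel, \emph{Localization with respect to certain periodic homology theories}, Amer. J. Math. \textbf{106} (1984), 351--414.

\bibitem{St} J.~Stallings, \emph{Homology and central series of groups}, J. Algebra \textbf{2} (1965), 170--181.

\end{thebibliography}

\end{document}
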